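# Estimation of a first-passage boundary from dropout times alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the statistical form of Shiryaev's inverse first-passage problem. Each of $n$ independent Brownian paths is stopped on reaching an unknown boundary $b$, and only the stopping times are recorded. We show that the likelihood measures the distance between two boundaries in a fractional Sobolev norm of order one half, which makes the problem almost parametric. For every continuously differentiable boundary, the nonparametric maximum likelihood estimator, which needs no tuning, converges locally uniformly at rate $\log n/\sqrt n$. At a fixed time $t$ it is asymptotically normal with variance $\log n/(2\pi n\,p(t))$, where $p$ is the first-passage density. For boundaries of Hölder smoothness $\beta\ge1$, local averaging divides this variance by $2\beta$, and we prove that the resulting constant is minimax. The limit law carries over to thresholds of Gauss–Markov processes.

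## 1 Introduction

First-passage models describe an event as the moment at which a latent process reaches a threshold. They are standard for lifetimes (Lee and Whitmore, 2006), neuronal spikes (Paninski et al., 2004) and defaults (Hull and White, 2001). In these applications the latent process is often unobserved, and a time-varying threshold must be inferred from the event times.

The underlying mathematical question goes back to Shiryaev in the 1970s: given a distribution on $(0,\infty)$, find a boundary whose first-passage time for Brownian motion has that distribution. Anulova (1980) proved existence, for symmetric two-sided barriers, by a discretization. Cheng et al. (2006) and Chen et al. (2011) formulated the one-sided problem as an obstacle problem and proved existence and uniqueness. Ekström and Janson (2016) obtained uniqueness in general through optimal stopping, and Chen et al. (2022) studied regularity. Numerical methods are due to Zucca and Sacerdote (2009) and Klump (2023), among others.

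These results take the distribution as known. In practice one has a sample, and an estimate of the distribution is passed to an inversion algorithm (Sacerdote et al., 2006). Fudenberg et al. (2020) give a nonparametric statistical treatment of a two-sided model, but their identification formula uses the side on which each path exits. For the inverse first-passage problem itself, the basic statistical question has, to our knowledge, remained open: *how accurately do $n$ passage times determine the boundary?* We know of no convergence rate, limit law or minimax bound.

Our starting point is an idea of Aue, Hörmann and Ofner (2026). They consider sparsely sampled Gauss–Markov processes whose observation ends once a threshold is exceeded. They work directly with the likelihood, identify the weighted norms to which its Kullback–Leibler divergence is equivalent, and derive minimax rates from these norms. The norm governing their diffusion coefficient is

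$$
\|f\|_\sigma^2=\int_0^T\!\!\int_0^{t}\frac1{(t-s)^2}\Big(\int_s^t f(u)\,du\Big)^2ds\,dt. \tag{1}
$$

We show that when all measurements are discarded and only the dropout times remain, the same norm governs the slope of the boundary. Now $\|h'\|_\sigma$ is the $H^{1/2}$ seminorm of $h$, which fails to control point values by only a logarithm. This suggests the rate $\sqrt{\log n/n}$ for every smoothness $\beta\geq1$.

We prove that this rate is correct and determine the exact minimax constant. The lower bound follows from the likelihood geometry. For the upper bound we analyze the unrestricted maximum likelihood estimator, which solves an obstacle problem driven by the empirical measure. The obstacle formulation is taken from the papers cited above. Linearizing an obstacle problem into a Dirichlet problem is also classical; see Serfaty and Serra (2018). The new step is a stability estimate for purely atomic data, valid down to the spacing of the observations. A variance of order $\log n/n$ has been predicted nonrigorously for a related free boundary, the radius of a swarm of "Brownian bees" (Siboni et al., 2021).

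Section 2 introduces the model and Section 3 describes its likelihood geometry. Section 4 defines the estimator, Section 5 states the convergence results, and Section 6 concludes. All proofs are in the Appendix.

## 2 First-passage times

### 2.1 Definition

Let $W$ be a standard Brownian motion started at zero. For $T>0$ and $L>1$, set

$$
\mathcal B(L)=\{b\in C^1[0,T]:\ L^{-1}\le b(0)\le L,\ \sup|b'|\le L\}.
$$

The first-passage time of $b$ is $\tau=\inf\{t\in(0,T]:W_t\ge b(t)\}$, with $\tau=\infty$ if there is no crossing. We write $P_b$ for its law, $F$ for its distribution function, and $p=p_b$ for its density on $(0,T]$.

### 2.2 Distribution

Let $\varphi$ be the standard normal density and $\Psi(x,u)=xu^{-3/2}\varphi(x/\sqrt u)$. For $b\in\mathcal B(L)$, the density $p$ is continuous and satisfies the Volterra equation

$$
p(t)=\Psi(b(t),t)-\int_0^t\Psi\big(b(t)-b(s),t-s\big)\,p(s)\,ds; \tag{2}
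$$

see Peskir (2002).

### 2.3 Doob representation

Let $dX=(\gamma_1(t)X+\gamma_2(t))\,dt+\sigma(t)\,dB$, with continuous coefficients, $\sigma>0$, and a fixed initial value. Then $X(t)=\mu(t)+h_0(t)W_{h_1(t)}$, where $\mu$ is the mean function,

$$
h_0(t)=\exp\int_0^t\gamma_1,\qquad h_1(t)=\int_0^t\sigma^2/h_0^2 .
$$

Hence $X$ reaches a threshold $\delta(t)$ when $W$ reaches the boundary defined by $b(h_1(t))=(\delta(t)-\mu(t))/h_0(t)$. It therefore suffices to treat Brownian motion.

## 3 Inference from dropout times

We observe independent copies $\tau_1,\dots,\tau_n$ of $\tau$, with empirical distribution function $F_n$. Passage times very close to zero are too rare to be informative, so we fix $a\in(0,T)$ and study the boundary on $[a,T]$.

For $h\in C^1[0,T]$ vanishing on $[0,a]$, and extended by zero to negative times, the half derivative $g=D^{1/2}h$ is characterized by either of the relations

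$$
g(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{h(t)-h(t-u)}{u^{3/2}}\,du,\qquad
h(t)=\frac1{\sqrt\pi}\int_0^t\frac{g(s)}{\sqrt{t-s}}\,ds. \tag{3}
$$

**Proposition 1** (Likelihood geometry). *Let $b,\tilde b\in\mathcal B(L)$ agree on $[0,a]$, and put $h=\tilde b-b$ and $g=D^{1/2}h$. For $t\in[a,T]$,*

$$
\big|p_{\tilde b}(t)-p_b(t)+\sqrt2\,p_b(t)g(t)\big|\le C\int_a^t(t-s)^{-3/4}|g(s)|\,ds. \tag{4}
$$

*Moreover, $C^{-1}\|h'\|_\sigma^2\le \mathrm{KL}(P_{\tilde b},P_b)\le C\|h'\|_\sigma^2$. The constant depends only on $T$, $L$ and $a$.*

Thus the map from boundary to density differentiates by half an order, and the inverse map is smoothing.

## 4 Estimation

### 4.1 Likelihood

Let $\tau_{(1)}<\dots<\tau_{(m)}$ be the finite observations. We allow all lower semicontinuous boundaries with values in $[-\infty,\infty]$, so that $\tau$ may have atoms. The nonparametric likelihood is

$$
P_b(\tau=\infty)^{n-m}\prod_{k=1}^mP_b(\tau=\tau_{(k)}).
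$$

### 4.2 Maximum likelihood estimation

Define levels $c_1,\dots,c_m$ successively by

$$
\mathbb P\big(W_{\tau_{(j)}}<c_j\text{ for }j<k,\ W_{\tau_{(k)}}\ge c_k\big)=1/n, \tag{5}
$$

where the probability refers to $W$ and the data are held fixed. This is Anulova's construction applied to $F_n$.

**Proposition 2.** *The boundary equal to $c_k$ at $\tau_{(k)}$, and to $+\infty$ elsewhere, maximizes the likelihood.*

We interpolate these levels by defining $\hat b_n(t)$ as the solution $x$ of

$$
\mathbb P\big(W_{\tau_{(j)}}<c_j\text{ whenever }\tau_{(j)}<t,\ W_t\ge x\big)=1/n. \tag{6}
$$

If there is no solution in $[-n,n]$, we set $\hat b_n(t)=0$. Apart from this convention, $\hat b_n(\tau_{(k)})=c_k$. By the Markov property, $\hat b_n$ is computed by alternating Gaussian convolution with the removal of mass $1/n$ from the upper tail.

## 5 Convergence rates

### 5.1 Assumptions

**Assumption 1.** The boundary belongs to $\mathcal B(L)$.

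This is all that is needed for the maximum likelihood estimator. The minimax result uses a Hölder class.

**Assumption 2.** For some $\beta\ge1$, with $q$ the largest integer strictly below $\beta$, we have $|b^{(q)}(t)-b^{(q)}(s)|\le L|t-s|^{\beta-q}$ on $[0,T]$.

Let $\mathcal B(\beta,L)$ be the set of boundaries satisfying both assumptions.

### 5.2 Results

**Theorem 3** (Uniform rate). *For every $A>0$ there is a constant $C$ such that, for all large $n$,*

$$
\sup_{b\in\mathcal B(L)}\mathbb P_b\Big(\sup_{a\le t\le T}|\hat b_n(t)-b(t)|>C\frac{\log n}{\sqrt n}\Big)\le Cn^{-A}.
$$

The next theorem approximates the error by a half integral of the empirical process,

$$
\xi_n(t)=-\frac1{\sqrt{2\pi}\,p(t)}\int_0^{t-1/n}\frac{d(F_n-F)(s)}{\sqrt{t-s}}.
$$

**Theorem 4** (Linear expansion). *For all large $n$,*

$$
\sup_{b\in\mathcal B(L)}\ \sup_{a\le t\le T}\ \mathbb E_b\big(\hat b_n(t)-b(t)-\xi_n(t)\big)^2\le C\,\frac{(\log\log n)^2}{n}.
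$$

**Corollary 5** (Limit law). *Under Assumption 1, for every $t\in(0,T]$,*

$$
\sqrt{\frac{2\pi\,p(t)\,n}{\log n}}\;\big(\hat b_n(t)-b(t)\big)\xrightarrow{d}N(0,1).
$$

*The convergence holds jointly at finitely many distinct times, with independent limits.*

Any consistent estimator of $p(t)$ therefore yields asymptotic confidence intervals, without bias correction.

**Example 1** (Gauss–Markov processes). In Section 2.3, let the coefficients be known and let $\delta\in C^1$ be unknown, with $\delta(0)>X(0)$. Apply the estimator to the transformed times $h_1(\tau_i)$ and put $\hat\delta_n=\mu+h_0\,(\hat b_n\circ h_1)$. Since $h_0^2h_1'=\sigma^2$, Corollary 5 shows that $\hat\delta_n(t)$ is asymptotically normal with variance $\sigma^2(t)\log n/(2\pi n\,p_X(t))$, where $p_X$ is the passage density of $X$. If instead $\delta$ is known and $\gamma_2$ is not, the same statement holds for the resulting estimator of $\mu(t)$.

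Smoothness improves the constant. Let $K$ be a bounded kernel on $[-1,1]$ with integral one and vanishing moments of orders $1,\dots,q$. For $t_0\in(a,T)$, define

$$
\bar b_n(t_0)=\int K(u)\,\hat b_n(t_0+wu)\,du,\qquad w=n^{-1/(2\beta)}.
$$

**Theorem 6** (Exact minimax risk). *Let $\beta\ge1$ and $t_0\in(a,T)$.*

*(i) Uniformly over $b\in\mathcal B(\beta,L)$,*

$$
\frac n{\log n}\;p_b(t_0)\,\mathbb E_b\big(\bar b_n(t_0)-b(t_0)\big)^2\longrightarrow\frac1{4\pi\beta}.
$$

*(ii) Let $1<L'<L$ and $b_0\in\mathcal B(\beta,L')$, and let $\mathcal N$ be any sup-norm neighborhood of $b_0$ in $\mathcal B(\beta,L)$. With the infimum taken over all estimators,*

$$
\liminf_{n\to\infty}\ \inf_{\tilde b_n}\ \sup_{b\in\mathcal N}\ \frac n{\log n}\;p_b(t_0)\,\mathbb E_b\big(\tilde b_n-b(t_0)\big)^2\ge\frac1{4\pi\beta}.
$$

The maximum likelihood estimator thus attains the optimal rate for every $\beta\ge1$, with asymptotic efficiency $1/(2\beta)$.

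**Remark 1.** The proof also gives a rate for Anulova's scheme when $F$ is known. If the observations in (5) and (6) are replaced by the quantiles $F^{-1}(k/n)$, $k\le nF(T)$, then $\sup_{[a,T]}|\hat b_n-b|\le C/\sqrt n$.

## 6 Conclusion

Passage times alone determine a smooth boundary at the rate $\sqrt{\log n/n}$. The logarithm cannot be removed, and smoothness affects only its coefficient. Both facts reflect the equivalence between the Kullback–Leibler divergence and the norm (1).

Some limitations remain. Our bound on the relative error of the linear expansion is only $\log\log n/\sqrt{\log n}$, so the normal approximation may be slow to take effect. We have not shown that the uniform rate is sharp. Two-sided boundaries, random censoring and boundaries rougher than $C^1$ are not treated.

## Appendix A. Proofs of the main results

The lemmas used here are proved in Appendices B and C.

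*Notation.* Constants $C$ may change from line to line. They are uniform over $b$, and depend only on $T,L,a$ and, where these occur, on $A,\beta,K$ and the time $t_0$ of Theorem 6. The constants $c_0,C_0,r_0$ are fixed in Lemma 11. Put $G=F_n-F$ and $\|G\|=\sup_{[0,T]}|G|$.

We measure position by the distance $y$ below the true boundary. Let $\hat\tau$ be the passage time of the boundary in Proposition 2, and define

$$
V(t,y)=\mathbb P(\tau>t,\ W_t\ge b(t)-y),\qquad V_n(t,y)=\mathbb P(\hat\tau>t,\ W_t\ge b(t)-y).
$$

Both functions are nondecreasing in $y$. In these coordinates the heat operator is $\mathcal L=\partial_t-\frac12\partial_y^2+b'(t)\partial_y$. A *strip* is the region between two consecutive points of $\{0,\tau_{(1)},\dots,\tau_{(m)},T\}$. By (5),

$$
\mathcal LV_n=0\text{ in each strip},\qquad V_n(\tau_{(k)},y)=\big(V_n(\tau_{(k)}-,y)-1/n\big)_+ . \tag{7}
$$

Equation (6) says that $y=b(t)-\hat b_n(t)$ solves $V_n(t-,y)=1/n$.

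For $y>0$, let $S_{t,y}$ be the first zero of $u\mapsto y+b(t-u)-b(t)+B_u$ on $[0,t]$, where $B$ is a Brownian motion, and let $S_{t,y}=\infty$ if there is none. Set $k_{t,y}(s)=\mathbb P(S_{t,y}>t-s)$. The linearized error started at time $t_*$ is

$$
z_{t_*}(t,y)=-\int_{(t_*,t]}k_{t,y}\,dG=-G(t)+\zeta(t,y),\qquad \zeta(t,y)=\mathbb E\,G\big((t-S_{t,y})\vee t_*\big). \tag{8}
$$

By the strong Markov property, $\mathcal L\zeta=0$ for $t>t_*$ and $y>0$. Since $\mathcal LV=-p$ for $y>0$, the function $V+z_{t_*}$ is annihilated by $\mathcal L$ in each strip and jumps by $-1/n$ at each $\tau_{(k)}$. Also $|z_{t_*}|\le2\|G\|$.

Finally, for $r\le1/(2L)$ we use the barrier

$$
\psi(t,y)=\frac{t_0-t}{r^2}+\frac{4y}r-\frac{3y^2}{r^2}\quad\text{on }[t_0-r^2,t_0]\times[0,r]. \tag{9}
$$

It is nonnegative, and $\mathcal L\psi\ge2/r^2-4L/r\ge0$. It is at least one when $t=t_0-r^2$ or $y=r$, and $\psi(t_0,y)\le4y/r$.

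**Proof of Proposition 1.** Let $\Delta=p_{\tilde b}-p_b$, which vanishes on $[0,a]$, and write $\mathcal Jf(t)=\int_a^t(t-s)^{-3/4}f(s)\,ds$. For $|x|\le Lu$ and $u\le T$,

$$
|\Psi(x,u)|\le Cu^{-1/2},\qquad \partial_x\Psi(x,u)=(2\pi)^{-1/2}u^{-3/2}(1+O(u)).
$$

Subtract the two versions of (2). In the term containing the difference of the kernels, replace $p_b(s)$ by $p_b(t)$ for $s\ge a/2$, using the $1/4$-Hölder continuity from Lemma 11. The range $s<a/2$ contributes $O(|h(t)|)$, both to this term and to the first integral in (3). For $t\ge a$ we obtain

$$
|\Delta(t)+\sqrt2\,p_b(t)g(t)|\le C|h(t)|+C\int_0^T\frac{|h(t)-h(t-u)|}{u^{5/4}}\,du+C\mathcal J|\Delta|(t).
$$

By scaling,

$$
\int_0^\infty\big|v^{-1/2}-(v-u)^{-1/2}1_{\{u<v\}}\big|\,u^{-5/4}\,du=Cv^{-3/4}.
$$

Hence the second relation in (3) bounds the first two terms on the right by $C\mathcal J|g|(t)$.

The singular Gronwall inequality (Henry, 1981, Lemma 7.1.1) states that, for bounded nonnegative functions, $f\le f_0+C\mathcal Jf$ implies $f\le f_0+C'\mathcal Jf_0$. It gives $|\Delta|\le C(|g|+\mathcal J|g|)$. Since $\mathcal J\mathcal J|g|\le C\mathcal J|g|$, this proves (4).

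As $p_b\ge2c_0$, a second application gives $|g|\le C(|\Delta|+\mathcal J|\Delta|)$. By Young's inequality, $\|\Delta\|_{L^2}\asymp\|g\|_{L^2}$. The likelihood ratio is bounded above and below by Lemma 11, so the divergence is comparable to $\int\Delta^2+(\int\Delta)^2\asymp\|\Delta\|_{L^2}^2$. Lemma 13 completes the proof. ∎

**Proof of Proposition 2.** The left side of (5) decreases continuously from $(n-k+1)/n$ to $0$ as $c_k$ increases. So $c_k$ exists, with $c_n=-\infty$ if $m=n$. The resulting passage time has the empirical law, which maximizes the likelihood among all laws. ∎

**Proof of Theorem 3.** Assume $A\ge1$. Fix $t_1\in[a,T]$, and let $t_*=t_1-4r_0^2$ and $\Lambda=A\log n$. Let $E_1$ be the event on which $\|G\|\le\sqrt{\Lambda/n}$ and the conclusions of Lemma 9 hold with $r=r_0$. By that lemma and the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality, $\mathbb P(E_1^c)\le Cn^{-A}$.

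Lemma 8 gives $|V_n-V|\le2\|G\|$. On $E_1$, Lemma 7 therefore applies at every $t_0\in[t_1-2r_0^2,t_1]$, with

$$
e=0,\qquad r=r_0,\qquad \eta=C\Lambda/n,\qquad \varepsilon=\varepsilon_1:=C'\Lambda/\sqrt n .
$$

Its part (iii) gives $|\hat b_n(t_0)-b(t_0)|\le C\varepsilon_1$. Finitely many such intervals cover $[a,T]$. ∎

**Proof of Theorem 4.** Fix $t_1\in[a,T]$. Keep $t_*$, $E_1$ and $\varepsilon_1$ from the preceding proof, with $A=4$, and write $z=z_{t_*}$.

*Step 1: expansion away from the boundary.* Work on $E_1$. By Lemma 7(i) and (ii), there is $y_1=C\varepsilon_1$ such that

$$
0<V_n(t,y_1)\le C\varepsilon_1^2\qquad\text{for }t\in[t_1-2r_0^2,t_1]. \tag{10}
$$

For these times and $y\ge y_1$, the positive part in (7) is inactive. Thus $D=V_n-V-z$ has no jumps and satisfies $\mathcal LD=0$ in each strip. We have $|D|\le4\|G\|$ everywhere, and $|D|\le C\varepsilon_1^2$ at $y=y_1$. Comparison with $C\varepsilon_1^2+4\|G\|\psi$, using (9) with $r=r_0$, gives

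$$
|V_n-V-z|(t,y)\le C(\varepsilon_1^2+\|G\|\,y),\qquad t\in[t_1-r_0^2,t_1],\ y_1\le y\le r_0. \tag{11}
$$

*Step 2: recentering.* Now put

$$
r=\frac{(\log n)^2}{\sqrt n},\qquad\Lambda=4\log\log n,\qquad\alpha=\frac{z(t_1,r)}r,\qquad e=\frac\alpha{2p(t_1)}.
$$

Then $|e|\le C\varepsilon_1=o(r)$ on $E_1$, and $\varepsilon_1^2\le Cr/\sqrt n$. Let $E_2$ be the event on which the following hold for this $r$ and $\Lambda$:

- $\|G\|\le\sqrt{\Lambda/n}$;
- the conclusions of Lemma 9, with starting time $t_1-4r^2$;
- the conclusions of Lemma 10, with $t_0=t_1$.

Its complement has probability at most $C(\log n)^{-4}$.

We claim that on $E_1\cap E_2$,

$$
|V_n(t,y)-V(t,y+e)|\le C\Lambda r/\sqrt n,\qquad t\in[t_1-r^2,t_1],\ y\le2r. \tag{12}
$$

For $y\le y_1$ both terms are $O(\varepsilon_1^2)$, by (10) and monotonicity. For $y_1\le y\le2r$, (11) and Lemma 10(i) give

$$
V_n(t,y)=V(t,y)+\alpha y+O(\Lambda r/\sqrt n).
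$$

Lemma 11(ii) gives

$$
V(t,y+e)=V(t,y)+2p(t_1)ey+O(e^2+|e|r^{3/2}).
$$

Since $2p(t_1)e=\alpha$, the claim follows.

*Step 3: the second application of Lemma 7.* By (12) and Lemma 9, Lemma 7 applies to $U(t,y)=V_n(t,y-e)$ at $t_0=t_1$, with $\eta=C\Lambda/n$ and $\varepsilon=C'\Lambda/\sqrt n$. Part (iii) gives $|\hat b_n(t_1)-b(t_1)-e|\le C\Lambda/\sqrt n$. Together with Lemma 10(ii), this bounds the remainder in the theorem by $C\Lambda/\sqrt n$ on $E_1\cap E_2$.

It remains to treat the exceptional events. We have $|\hat b_n(t_1)-b(t_1)|\le C\varepsilon_1$ on $E_1$, and this error is always at most $Cn$. The usual fourth moment bound for an average gives $\mathbb E\xi_n(t_1)^4\le C(\log n/n)^2$. By the Cauchy–Schwarz inequality, the exceptional events contribute at most

$$
C\varepsilon_1^2(\log n)^{-4}+Cn^2n^{-4}+C(\log n/n)(\log n)^{-2}=O(1/n).\qquad∎
$$

**Proof of Corollary 5.** Choose $a$ below the times considered. Hölder continuity of $p$ gives

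$$
n\operatorname{Var}\xi_n(t)=\frac1{2\pi p(t)^2}\int_0^{t-1/n}\frac{p(s)}{t-s}\,ds+O(1)=\frac{\log n}{2\pi p(t)}+O(1).
$$

For distinct fixed times, $n$ times the covariance is bounded. Each $\xi_n(t)$ is an average of independent variables bounded by $C\sqrt n=o(\sqrt{n\log n})$, so Lindeberg's condition holds. The remainder is negligible by Theorem 4. ∎

**Proof of Theorem 6.** (i) Taylor's formula bounds the smoothing bias by $Cw^\beta=C/\sqrt n$. By Theorem 4 and Minkowski's inequality,

$$
\bar b_n(t_0)-b(t_0)=\int K(u)\,\xi_n(t_0+wu)\,du+O_{L^2}(\log\log n/\sqrt n).
$$

The integral equals $-\int f_n\,dG$, where $|f_n|\le Cw^{-1/2}$ and $f_n(s)=0$ for $s>t_0+w$. For $s\le t_0-2w$,

$$
f_n(s)=\frac{1+O\big(w^{1/4}+w/(t_0-s)\big)}{\sqrt{2\pi}\,p(t_0)\sqrt{t_0-s}}.
$$

Its variance is therefore $(1+o(1))\log(1/w)/(2\pi np(t_0))$, uniformly in $b$. Finally, $\log(1/w)=\log n/(2\beta)$.

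(ii) Choose smooth functions $\chi,\chi_1$ with values in $[0,1]$. Let $\chi$ vanish on $(-\infty,1]$ and equal one on $[2,\infty)$. Let $\chi_1$ vanish on $[0,a]$ and equal one on $[(a+t_0)/2,T]$. Put

$$
g(s)=\chi_1(s)\,\chi\big((t_0-s)/w\big)\,(t_0-s)^{-1/2},
$$

with $g(s)=0$ for $s\ge t_0$, and define $h$ by (3). With $\ell=\log(1/w)$,

$$
h(t_0)=\ell/\sqrt\pi+O(1),\qquad\int p_bg^2=p_b(t_0)\ell+O(1),\qquad\mathcal J|g|(t)\le C|t-t_0|^{-1/4}.
$$

Also $\sup|h|\le C\ell$. For $j\ge1$ we have $|g^{(j)}(s)|\le C_j(w+|t_0-s|)^{-1/2-j}$, so (3) and scaling give $\sup|h^{(j)}|\le C_jw^{-j}$. By interpolation, the Hölder constant of $h$ in Assumption 2 is at most $Cw^{-\beta}=C\sqrt n$.

Let $b_\theta=b_0+\theta h$ for $|\theta|\le\theta_n:=n^{-1/2}(\log n)^{-1/4}$. These boundaries lie in $\mathcal N$ for large $n$. By (4), $p_{b_\theta}(t_0)\to p_{b_0}(t_0)$ uniformly in $\theta$.

Applying (4) to pairs $b_\theta,b_{\theta'}$ shows that $\theta\mapsto p_{b_\theta}(t)$ is Lipschitz, with

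$$
|\partial_\theta p_{b_\theta}|\le\sqrt2\,p_{b_\theta}|g|+C\mathcal J|g|
$$

almost everywhere on $[a,T]$. The derivative vanishes on $[0,a]$. The mass at infinity is at least $c_0$, and its derivative is $O(1)$. Since $\mathcal J|g|$ is bounded in $L^2$, the Fisher information of one observation is at most $I_n=(2+o(1))\,p_{b_0}(t_0)\,\ell$, uniformly in $\theta$.

The van Trees inequality (Gill and Levit, 1995), with the cosine-squared prior on $[-\theta_n,\theta_n]$, bounds the Bayes risk for $\theta$ from below by $(nI_n+\pi^2/\theta_n^2)^{-1}$. Here $\theta_n^{-2}=o(n\ell)$. Multiplying by $p_{b_0}(t_0)h(t_0)^2$ gives $(1+o(1))\,\ell/(2\pi n)$, as required. ∎

**Proof of Remark 1.** For the quantile scheme $\|G\|\le1/n$, so $|V_n-V|\le2/n$ and $|z_{t_*}|\le2/n$. Lemma 7 applies with $e=0$, $r=r_0$, $\eta=2/n$ and $\varepsilon=C/\sqrt n$. ∎

## Appendix B. Stability of the free boundary

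### B.1 Deterministic estimates

This subsection uses no randomness. The function $F_n$ may be any step function with jumps of size $1/n$ and total mass at most one.

**Lemma 7** (Stability). *There is a constant $C_*$ with the following property. Let $U(t,y)=V_n(t,y-e)$ for some $e\in\mathbb R$. Let $r\le r_0$ and $I=[t_0-r^2,t_0]\subset[a/2,T]$, and suppose that $\eta\ge1/n$ and $\sqrt\eta\log(9n\eta)\le\varepsilon\le r/C_*$. Assume that:*

- *(H1) $|U(t,y)-V(t,y)|\le\varepsilon r$ for $t\in I$ and $y\le r$;*
- *(H2) for some $t_*<t_0-r^2$, we have $|z_{t_*}(t,y)|\le\varepsilon y$ for $t\in I$ and $\varepsilon\le y\le2r$;*
- *(H3) $F_n(t)-F_n(s)\ge c_0(t-s)-\eta$ for $s\le t$ in $I$.*

*Then:*

- *(i) $U(t_0,y)\le C(y_++\varepsilon)^2$ for $y\le r$;*
- *(ii) $U(t_0,y)\ge c_0y^2-C\varepsilon y$ for $\varepsilon\le y\le r$;*
- *(iii) $U(t_0-,-C\varepsilon)<1/n<U(t_0-,C\varepsilon)$.*

The proof uses a comparison principle. Consider bounded functions $\Phi$ on a possibly unbounded rectangle, right-continuous in time, that extend continuously to the closure of each strip. Call $\Phi$ an *upper function* if $\mathcal L\Phi\ge0$ in each strip, in the viscosity sense, and $\Phi(\tau_{(k)},\cdot)\ge\Phi(\tau_{(k)}-,\cdot)-1/n$. Reversing both inequalities defines a *lower function*.

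**Lemma 8** (Comparison). *Let $U$ be a translate of $V_n$ in $y$, considered at positive times. A nonnegative upper function that dominates $U$ on the parabolic boundary dominates it throughout. A lower function that is at most $U$ on the parabolic boundary is at most $U$ throughout. Moreover, $|V_n-V|\le2\|G\|$.*

**Proof.** The maximum principle propagates each inequality through a strip. The recursion (7) preserves it at the next observation time, with nonnegativity used for the upper function.

For the last assertion, take $s>0$ before the first observation. Then $0\le V_n(s,\cdot)-V(s,\cdot)\le F(s)$. By Lemma 11, $V-G+\|G\|+F(s)$ is a nonnegative upper function on $[s,T]\times\mathbb R$. Likewise, $V-G-\|G\|$ is a lower function on $[s,T]\times[0,\infty)$, and it is nonpositive at $y=0$. For $y\le0$ we have $V=0\le V_n$. Apply the two comparisons and let $s\downarrow0$. ∎

**Proof of Lemma 7.** Write $c=c_0$ and $z=z_{t_*}$, and note that $1/n\le\eta\le\varepsilon^2$. Set

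$$
\kappa=\frac c4,\qquad\lambda=\frac\varepsilon{cr},\qquad C_1=1+\frac{2C_0}c,\qquad d=\frac{(C_1+1)\varepsilon}c\ge2\varepsilon.
$$

Choose $C_2$ with $\kappa C_2\ge2C_0+2$ and $\kappa C_2^2\ge C_1^2/(4c)$, and put

$$
d'=C_2\varepsilon,\qquad M=\kappa(d'+\varepsilon)^2+2\varepsilon^2.
$$

Take $C_*$ so large that $\lambda\le1/2$, $d\le r$, $d'+2\varepsilon\le r$ and $4\varepsilon^2/c\le r^2$.

*Step 1: an upper function.* Define

$$
F^*(t)=\sup_{t_0-r^2\le s\le t}\{F_n(s)+c(t-s)\}.
$$

This function has slope $c$ in each strip and only upward jumps. By (H3), $0\le F^*-F_n\le\eta$. With $v=y+d$, let

$$
\begin{aligned}
Q(t,y)&=\kappa(v+d')_+^2+F^*(t)-F_n(t)+\lambda c(t_0-t),&&v\le2\varepsilon,\\
R(t,y)&=(1-\lambda)V(t,v)+z(t,v)+M+\lambda c(t_0-t),&&\varepsilon\le v\le r+d.
\end{aligned}
$$

In each strip,

$$
\mathcal LQ\ge-\kappa-2\kappa Lr+c-\lambda c\ge0,\qquad\mathcal LR=\lambda(p-c)\ge0.
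$$

Neither function has a jump below $-1/n$, so both are upper functions.

To compare them, omit the common term $\lambda c(t_0-t)$. At $v=\varepsilon$,

$$
Q\le\kappa(d'+\varepsilon)^2+\varepsilon^2=M-\varepsilon^2\le R.
$$

At $v=2\varepsilon$,

$$
Q\ge\kappa(d'+\varepsilon)^2+2\kappa C_2\varepsilon^2\ge M+(4C_0+2)\varepsilon^2\ge R.
$$

Let $\Phi$ equal $Q$ for $v\le\varepsilon$, equal $\min(Q,R)$ for $\varepsilon\le v\le2\varepsilon$, and equal $R$ for $v\ge2\varepsilon$. The two inequalities show that $\Phi$ is an upper function on $I\times(-\infty,r]$.

*Step 2: the parabolic boundary.* For $\varepsilon\le v\le2r$, Lemma 11 gives

$$
V(t,v)-V(t,v-d)\ge cv\min(d,v),\qquad\lambda V(t,v)\le2C_0\varepsilon v/c.
$$

Together with (H2), this yields

$$
R\ge V(t,y)+v\{c\min(d,v)-C_1\varepsilon\}+M+\lambda c(t_0-t).
$$

The second term equals $\varepsilon v$ if $v\ge d$. Otherwise it is at least $-C_1^2\varepsilon^2/(4c)\ge-M$. Where $Q$ is used we have $y\le0$, and hence $V=0$. It follows that

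$$
\Phi\ge V+\lambda c(t_0-t)\ge0\ \text{ everywhere},\qquad \Phi\ge V+\varepsilon r\ \text{ at }y=r.
$$

Since $\lambda cr^2=\varepsilon r$, (H1) gives $\Phi\ge U$ on the parabolic boundary. Lemma 8 yields $U\le\Phi$, and evaluation at $t_0$ proves (i).

*Step 3: the lower bound.* On $I\times[\varepsilon,r]$, the function

$$
V+z-(C_0+1)\varepsilon^2-2\varepsilon r\psi
$$

is a lower function, with $\psi$ from (9). It is nonpositive at $y=\varepsilon$. On the rest of the parabolic boundary it is at most $V-\varepsilon r\le U$. Lemma 8 proves (ii). Enlarging $C_*$ if necessary, we obtain the second inequality in (iii), because $U(t_0-,\cdot)\ge U(t_0,\cdot)$ and $\varepsilon^2\ge1/n$.

*Step 4: the tail.* Put $y_*=-d-d'$ and $\ell=4\eta/c\le r^2$. On $[t_0-\ell,t_0]\times(-\infty,y_*]$ we have $U\le Q\le\eta+\lambda c\ell\le3\eta$. With $\nu=\ell^{-1/2}$, consider on this rectangle

$$
\big(3\eta-F_n(t)+F_n(t_0-\ell)\big)_++3\eta\exp\Big\{\nu(y-y_*)+\Big(\frac{\nu^2}2+L\nu\Big)(t-t_0+\ell)\Big\}.
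$$

This is a nonnegative upper function, and it is at least $3\eta$ on the parabolic boundary. By (H3), its first term vanishes at $t_0-$. Since $L\sqrt\ell\le1/2$, Lemma 8 gives

$$
U(t_0-,y)\le3\eta\exp\{1+(y-y_*)/\sqrt\ell\}.
$$

The right side is below $1/n$ when $y\le y_*-\sqrt\ell\log(9n\eta)$. As $\sqrt\ell\log(9n\eta)\le2\varepsilon/\sqrt c$, this proves (iii). ∎

### B.2 Stochastic estimates

**Lemma 9.** *Let $3/\sqrt n\le r\le r_0$, let $[t_*,t_*+4r^2]\subset[a/2,T]$, and let $\Lambda\ge\log(r\sqrt n)$. With probability at least $1-Ce^{-\Lambda}$, the following hold for all $s\le t$ in $[t_*+r^2,t_*+4r^2]$ and all $n^{-1/2}\le y\le2r$:*

$$
F_n(t)-F_n(s)\ge c_0(t-s)-C\Lambda/n,\qquad|z_{t_*}(t,y)|\le C\Lambda y/\sqrt n.
$$

**Proof.** Put $N=r\sqrt n\le e^\Lambda$. Apply Bernstein's inequality to all pairs of points in a grid of mesh about $1/n$, which has $O(N^2)$ points. Interpolating by monotonicity of $F_n$ and $F$, we obtain, with the required probability,

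$$
|G(t)-G(s)|\le C\big(\sqrt{|t-s|\Lambda/n}+\Lambda/n\big)\quad\text{on }[t_*,t_*+4r^2]. \tag{13}
$$

Since $p\ge2c_0$, the first assertion follows.

By Lemma 12, $k_{t,y}(s)\le\min\{1,Cy/\sqrt{t-s}\}$. Hence $\int_{t_*}^tk_{t,y}^2\,dF\le Cy^2\Lambda$. For fixed $(t,y)$, Bernstein's inequality gives

$$
|z_{t_*}(t,y)|\le C(\Lambda y/\sqrt n+\Lambda/n)\le C\Lambda y/\sqrt n
$$

with probability at least $1-2e^{-6\Lambda}$. Apply this on a grid of mesh $1/(Nn)$ in $t$ and $1/(N\sqrt n)$ in $y$. The grid has $O(N^5)$ points.

On the event (13), the function $\zeta$ in (8) satisfies $|\zeta-G(t_*)|\le CN\Lambda/n$. Interior estimates for the heat equation, at scale $n^{-1/2}$, give $|\zeta_t|\le CN\Lambda$ and $|\zeta_y|\le CN\Lambda/\sqrt n$ in the stated range. Thus $\zeta$ varies by at most $C\Lambda/n$ on each grid cell. The same is true of $G$, by (13). The bound therefore extends from the grid to all $(t,y)$. ∎

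**Lemma 10.** *Let $t_0\in[a,T]$, $t_*=t_0-4r_0^2$, $3/\sqrt n\le r\le r_0/4$ and $\Lambda\ge\log(r\sqrt n)$. Put $\alpha=z_{t_*}(t_0,r)/r$. With probability at least $1-Ce^{-\Lambda}$:*

- *(i) $|z_{t_*}(t,y)-\alpha y|\le C\Lambda r/\sqrt n$ on $[t_0-r^2,t_0]\times(0,2r]$;*
- *(ii) $|\alpha/(2p(t_0))-\xi_n(t_0)|\le C\Lambda/\sqrt n$.*

**Proof.** (i) Let $\rho_j=2^{j+2}r$. Partition $(t_*,t_0]$ into $I_{-1}=(t_0-\rho_0^2,t_0]$ and the nonempty intervals

$$
I_j=(t_0-\rho_{j+1}^2,\,t_0-\rho_j^2]\cap(t_*,t_0],\qquad j\ge0.
$$

For any interval $J\subset[a/2,T]$ and $x\ge1$, the oscillation of $G$ on $J$ is at most $C(\sqrt{|J|x/n}+x/n)$ with probability at least $1-Ce^{-x}$. This follows from Bernstein's inequality for the number of observations in $J$, and the DKW inequality conditional on that number. With the required probability, therefore,

$$
\operatorname{osc}_{I_j}G\le C\rho_j(\Lambda+j+1)/\sqrt n\qquad\text{for all }j\ge-1.
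$$

Let $z_j$ be the contribution of $I_j$ to the integral in (8). Since $k_{t,y}$ is monotone with values in $[0,1]$, we have $|z_j|\le\operatorname{osc}_{I_j}G$. In particular, $|z_{-1}|\le C\Lambda r/\sqrt n$.

For $j\ge0$, the function $z_j$ satisfies $\mathcal Lz_j=0$ for $t>t_0-\rho_j^2$ and $y>0$, and it vanishes at $y=0$. By Lemma 11(i) there is a number $\alpha_j$ such that, on the rectangle in the statement,

$$
|z_j(t,y)-\alpha_jy|\le C(r/\rho_j)^{3/2}\operatorname{osc}_{I_j}G\le C2^{-j/2}(\Lambda+j+1)\,r/\sqrt n.
$$

Summation proves (i) with $\sum_j\alpha_j$ in place of $\alpha$. Evaluating at $(t_0,r)$ shows that these two slopes differ by at most $C\Lambda/\sqrt n$.

(ii) The difference equals $-(2p(t_0))^{-1}\int f\,dG$, where, with $u=t_0-s$,

$$
f(s)=r^{-1}k_{t_0,r}(s)\,1_{\{t_*<s\le t_0\}}-\sqrt{2/\pi}\;u^{-1/2}\,1_{\{u\ge1/n\}}.
$$

For $u\ge r^2$, Lemma 12 gives $|f|\le C(1+r^2u^{-3/2})$. For $0\le u<r^2$ we have $|f|\le1/r+u^{-1/2}1_{\{u\ge1/n\}}$. Hence $\sup|f|\le C\sqrt n$ and $\int f^2dF\le C\Lambda$. Bernstein's inequality completes the proof. ∎

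### B.3 Auxiliary results

**Lemma 11** (Regularity).

*(i) Let $\rho\le1$, and let $f$ be a bounded solution of $\mathcal Lf=0$ on $(t_0-\rho^2,t_0]\times(0,\rho)$ that vanishes continuously at $y=0$. On $[t_0-\rho^2/4,t_0]\times[0,\rho/2]$, we have $|f_y|\le C\rho^{-1}\sup|f|$ and*

$$
|f_y(t,y)-f_y(s,y')|\le C\rho^{-3/2}\big(|y-y'|+|t-s|^{1/2}\big)^{1/2}\sup|f|.
$$

*(ii) The function $V$ vanishes for $y\le0$. It satisfies $\mathcal LV=-p$ for $y>0$, and $\mathcal LV\ge-p$ everywhere in the viscosity sense. There are constants $c_0\in(0,1)$, $C_0\ge1$ and $0<r_0\le\min\{1/(2L),\sqrt{a/8}\}$ such that $P_b(\tau=\infty)\ge c_0$ and, for $s,t\in[a/2,T]$ and $0\le y\le2r_0$,*

$$
2c_0\le p(t)\le C_0,\qquad|p(t)-p(s)|\le C_0|t-s|^{1/4},\qquad2c_0y\le V_y(t,y)\le2C_0y,
$$

$$
|V_y(s,y)-2p(t)y|\le C_0\,y\,\big(y+|t-s|^{1/2}\big)^{1/2}.
$$

**Proof.** Part (i) is the standard boundary gradient estimate for an equation with bounded drift. After scaling to $\rho=1$, it follows from the local $W^{2,1}_6$ estimate and the parabolic Sobolev embedding (Ladyzhenskaya et al., 1968, Chapters IV and II).

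For (ii), $u=V_y$ is the density of the distance to the boundary on the event $\{\tau>t\}$. It solves $\mathcal Lu=0$ for $y>0$, vanishes at $y=0$, and is at most $(2\pi t)^{-1/2}$. Integrating the equation in $y$ gives $p(t)=\frac12u_y(t,0)$ and $\mathcal LV=-p$ for $y>0$. At $y=0$, a test function touching $V$ from below has vanishing first derivatives and a nonpositive second $y$-derivative. This gives the viscosity inequality.

Part (i), applied to $u$, gives the upper and Hölder bounds. By the Cameron–Martin formula, $\int_1^2u(t,y)\,dy$ is bounded below, uniformly over $b\in\mathcal B(L)$ and $t\in[a/4,T]$. This bounds $P_b(\tau=\infty)$ from below. The Harnack inequality and the Hopf barrier argument, whose constants depend on the drift only through $L$ (Lieberman, 1996), then bound $u_y(t,0)$ from below on $[a/2,T]$. Taking $r_0$ small gives the lower bound on $V_y$. ∎

**Lemma 12.** *For $0<y\le1$ and $0\le s\le t\le T$,*

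$$
\big|k_{t,y}(s)-\mathbb P(|B_{t-s}|\le y)\big|\le Cy.
$$

**Proof.** The time $S_{t,y}$ lies between the first zeros of $y-Lu+B_u$ and $y+Lu+B_u$, up to truncation at $t$. For drift $\gamma=\pm L$, the hitting density is $\Psi(y,u)e^{-\gamma y-\gamma^2u/2}$. Its $L^1(0,T)$ distance from the driftless density $\Psi(y,u)$ is at most

$$
C\int_0^T\Psi(y,u)(y+u)\,du\le Cy.
$$

Without drift, the reflection principle gives survival probability $\mathbb P(|B_{t-s}|\le y)$. ∎

## Appendix C. Comparison of norms

**Lemma 13.** *If $h\in C^1[0,T]$ vanishes on $[0,a]$, then $\|D^{1/2}h\|_{L^2(0,T)}\asymp\|h'\|_\sigma$, with constants depending only on $a$ and $T$.*

**Proof.** By Plancherel's theorem,

$$
\iint_{\mathbb R^2}\frac{(H(t)-H(s))^2}{(t-s)^2}\,ds\,dt=2\pi\|D^{1/2}H\|_{L^2(\mathbb R)}^2 \tag{14}
$$

for both functions $H$ used below. Let $g=D^{1/2}h$ on $[0,T]$.

First extend $g$ by zero and let $H$ be its half integral, as in (3). Then $H=h$ on $[0,T]$, and (14) gives $\|h'\|_\sigma^2\le\pi\|g\|_{L^2}^2$.

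Conversely, let $H$ be the even reflection of $h$ about $T$, extended by zero outside $[0,2T]$. The half derivative depends only on the past, so $D^{1/2}H=g$ on $[0,T]$. Pairs in $[0,2T]^2$ contribute at most $8\|h'\|_\sigma^2$ to the left side of (14). The remaining pairs contribute at most $C\|h\|_{L^2}^2$, because $H$ is supported in $[a,2T-a]$. Finally, restricting (1) to $s\le a\le t$ gives $\|h\|_{L^2}^2\le C\|h'\|_\sigma^2$. ∎
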